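\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rks}[theorem]{Remarks}
\numberwithin{theorem}{section}
\newcommand{\End}{\mathsf{End}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
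\newcommand{\cT}{\mathcal{T}}

\title[Finite generation in Schur--Weyl duality]
{Finite generation in Schur--Weyl duality over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $V$ be the natural module for $G=GL(n,q)$ in defining
characteristic. We prove that the algebras $\End_G(V^{\otimes r})$ are
generated, for all $r$ at once, by the symmetric groups and finitely
many further operators if and only if $n\le 2$ or $(n,q)=(3,2)$. In
every other case one needs generators acting on at least $r/3-O(1)$
tensor factors, even if contractions and all orbit sums of pure
tensors are allowed. We also prove that the invariant tensors of $G$
are finitely generated under product, permutation and contraction if
and only if $n\le 2$. Thus for $n\ge3$ there is no first fundamental
theorem for $GL(n,q)$ with finitely many basic tensors.
\end{abstract}

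\maketitle

\section{Introduction}\noindent
Fix a power $q$ of a prime $p$ and a field $k$ containing $\F_q$. Let
$V=k^n$ be the natural module for the finite group $G=GL(n,q)$. Place
permutation defines an algebra homomorphism
\[ \rho\colon k\Sym_r\to C_r:=\End_G(V^{\otimes r}). \]
If $G$ is replaced by the algebraic group, then $\rho$ is surjective
for every $r$, by De Concini and Procesi \cite{DP}. For the finite
group, Benson and Doty \cite{BD} proved that $\rho$ is surjective when
$r<q$ or $r<n$. They also showed that it fails to be surjective for
large $r$ when $n=2$ and $q=p$; see \cite{Cruz} for related results.

This leaves the problem of generating $C_r$ when permutations do not
suffice. For other groups the remedy is to adjoin a few operators. The
Brauer and partition algebras, for instance, are generated in all
degrees by permutations and operators on two tensor factors. So for
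$r\ge d$ let $C_{r,d}$ be the subalgebra of $C_r$ generated by
$\rho(\Sym_r)$ and $C_d\otimes 1$. We ask whether there is a $d$ with
$C_{r,d}=C_r$ for all $r\ge d$.

Invariant theory allows more operations than this. Write
$V^{a,b}=V^{\otimes a}\otimes(V^*)^{\otimes b}$, and call its elements
tensors of \emph{degree} $\max(a,b)$. By a \emph{closed algebra} we
mean a family of subspaces of the $V^{a,b}$ which contains
$1\in V^{0,0}$ and $\mathrm{id}_V\in V^{1,1}$, and is closed under
tensor product, place permutation and contraction. Such a family is
closed under composition of linear maps. (It is a sub-wheeled PROP in
the language of \cite{DM}.) The invariant tensors of a group form a
closed algebra, and a first fundamental theorem is a list of
generators for it. Schrijver \cite{Sch} proved that over $\C$ a finite
list exists for every compact group, and in particular for every
finite group.

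In this paper we decide both finiteness questions for all $n$ and $q$.
The answer, given in Corollary \ref{cor:main}, is that the invariant
tensors of $G$ are finitely generated exactly when $n\le2$, and that a
$d$ as above exists exactly when $n\le 2$ or $(n,q)=(3,2)$. The main
result behind this is Theorem \ref{th:main}. It states that, outside
these cases, $C_r$ is not contained in the closed algebra generated by
the invariants of degree at most $d$ and all orbit sums of pure
tensors, once $r\ge 3d+r_0(n,q)$. The failure is not visible in the
asymptotics of dimensions: Theorem \ref{th:pos} gives an explicit $d$
for which $\dim C_{r,d}/\dim C_r$ tends to $1$ exponentially fast. In
the last two sections we determine the finite groups all of whose
modules have finitely generated invariant tensors, and we compute
$\dim C_r$ for $n=2$.

We add three comments on earlier work. First, contraction changes the
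problem. Without it, finite generation fails for every faithful
modular representation, by Richman \cite{Ri} for vector invariants and
by Ganapathy \cite{Ga} for invariants in the tensor algebra. With it,
the invariants of $GL(2,q)$ are finitely generated. A tensor of small
degree can be a contraction of arbitrarily many generators, so a
negative result requires a quantity that stays bounded under
arbitrarily long products. We construct one in
Section~\ref{sec:level}.

Second, a module is \emph{algebraic} if its tensor powers have only
finitely many indecomposable summands up to isomorphism. The module
$V$ is algebraic for $n=2$, by Alperin and Kov\'acs, and is not
algebraic for $n\ge3$, by Craven; see \cite{Cr} for both results.
Algebraic modules have finitely generated invariant tensors (Lemma
\ref{le:alg}), so our theorem strengthens Craven's for these groups.
Like him, we restrict to a group of transvections with a common centre.

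Third, our method combines two ideas that are familiar in other
settings. One is to compare a finite group with an infinitesimal group
through a filtration, as in Lin and Nakano \cite{LN}. The other is to
study modules for elementary abelian groups through vector bundles on
projective space, as in \cite{BP,FP}. We use no results from these
papers.

Taking invariants and generating algebras both commute with extension
of scalars. We therefore assume from now on that $k$ is algebraically
closed; the results on $G$ then follow for every $k\supseteq\F_q$.

\section{Transfers, and groups of small rank}\label{sec:pos}\noindent
This section contains the positive results. Let $t_0,\dots,t_{n-1}$ be
the standard basis of $V$, and $x_0,\dots,x_{n-1}$ the dual basis. For
finite groups $K\le H$ we write $\Tr_K^H(w)=\sum_{g\in H/K}gw$ for the
transfer of a $K$-invariant $w$. Let $Z$ be the group of scalar
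matrices in $G$. It has order prime to $p$ and acts trivially on
$\End(V^{\otimes r})$. By Higman's criterion, the ideal
\[ P_r=\Tr_Z^G\End(V^{\otimes r}) \]
of $C_r$ consists of the maps that factor through a projective module.

Put $m=(n^2-1)(q-1)+1$. The first step below is an explicit form of
the fact that tensor powers of a faithful module have projective
summands \cite{BK}.

\begin{lemma}\label{le:transfer}
For every $r>m$ we have $P_r\subseteq C_{r,m+1}$.
\end{lemma}

\begin{proof}
For $g=(g_{ij})\in G$ consider the product
\[ \prod_j g_{jj}\cdot
\prod_{i\ne j}\ \prod_{\lambda\ne0}(g_{jj}-\lambda g_{ij})\cdot
\prod_{j\ne0}\ \prod_{\lambda\ne0,1}
(x_j-\lambda x_0)\bigl(g(t_0+t_j)\bigr), \]
where $\lambda$ runs through $\F_q$. The first two products are
simultaneously nonzero exactly when $g$ is diagonal. Hence the whole
expression is nonzero exactly when $g\in Z$. It has $m$ factors, each
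obtained by applying $g$ to a vector and evaluating a covector. So it
equals $\xi(gv)$ for some $v\in V^{\otimes m}$ and
$\xi\in(V^{\otimes m})^*$. Rescale so that $\xi(v)=1$. Then
$\pi=v\otimes\xi$ is an idempotent of rank one with $\pi g\pi=0$ for
$g\notin Z$.

Write $T=\Tr_Z^G$. It follows that $T(\alpha)T(\beta)=T(\alpha\beta)$
whenever $\alpha=\alpha(\pi\otimes1)$ and $\beta=(\pi\otimes1)\beta$.
Let $b,b'\in\End(V^{\otimes m})$, and let $a_i$ be an endomorphism of
$V^{\otimes(r-m)}$ acting only on the $i$th factor. Then
\[ T(b\pi b'\otimes a_1\cdots a_{r-m})=
T(b\pi\otimes1)\,T(\pi\otimes a_1)\cdots T(\pi\otimes a_{r-m})\,
T(\pi b'\otimes1). \]
Each operator on the right acts on at most $m+1$ tensor factors, and
so lies in $C_{r,m+1}$. The operators on the left span $P_r$.
\end{proof}

We recall what we need from the theory of tilting modules; see
\cite{Do} or \cite[II.E]{Ja}.

\begin{lemma}\label{le:tilt}
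Let $n=2$. Each $V^{a,b}$ is a direct sum $X'\oplus X''$ of tilting
modules for $GL(2,k)$ with the following properties.
\begin{enumerate}
\item[(i)] Every weight $(i,j)$ of $X'$ satisfies $|i-j|\le q-2$. In
particular, each root subgroup acts on $X'$ by polynomials of degree
at most $q-2$.
\item[(ii)] $X''$ is a direct summand of $S^{q-1}V\otimes Y$ for some
rational module $Y$. In particular, $X''$ is projective for $GL(2,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $V^{a,b}$ is a sum of indecomposable tilting modules
$T(i,j)$. Let $X'$ be the sum of those with $i-j\le q-2$, and $X''$
the sum of the others. The Steinberg module $S^{q-1}V$ is tilting, and
is projective for $GL(2,q)$. If $i-j\ge q-1$, then
$S^{q-1}V\otimes T(i-q+1,j)$ is tilting with highest weight $(i,j)$,
so it has $T(i,j)$ as a summand.
\end{proof}

\begin{theorem}\label{th:pos}
Let $d=(n^2-1)(q-1)+2$.
\begin{enumerate}
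\item[(i)] If $n\le2$ or $(n,q)=(3,2)$, then $C_r=\rho(k\Sym_r)+P_r$,
and $C_r=C_{r,d}$ for all $r\ge d$.
\item[(ii)] For all $n$ and $q$, the ratio $\dim C_{r,d}/\dim C_r$
tends to $1$ exponentially fast as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{le:transfer} it suffices to prove the first
equality, which is trivial for $n=1$. For $n=2$ write
$\End(V^{\otimes r})=X'\oplus X''$. The invariants in the projective
module $X''$ are transfers. An invariant in $X'$ is fixed by both root
subgroups of $GL(2,k)$, since a polynomial of degree at most $q-2$
which is constant on $\F_q$ is constant. So it is fixed by $GL(2,k)$,
and lies in $\rho(k\Sym_r)$ by \cite{DP}. For $GL(3,2)$, the module
$\End(V)$ is the sum of the scalars and the Steinberg module
$\mathfrak{sl}_3$. Hence $\End(V^{\otimes r})$ is the sum of the
scalars and a projective module.

(ii) We argue as in \cite{BS}. The image of the nonzero idempotent
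$T(\pi)$ is projective. So $V^{\otimes m}$ is the sum of a projective
module and a module of dimension at most $n^m-1$. Therefore
\[ \dim C_r/P_r\le n^{2r}(1-n^{-m})^{2\lfloor r/m\rfloor}. \]
On the other hand, $(\pi\otimes1)T(\pi\otimes a)=\pi\otimes a$ for all
$a\in\End(V^{\otimes(r-m)})$, so $\dim P_r\ge n^{2(r-m)}$.
\end{proof}

\begin{lemma}\label{le:alg}
Let $V$ be a finite dimensional module for any finite group. If the
modules $V^{a,b}$ have in total only finitely many indecomposable
summands up to isomorphism, then the invariant tensors form a finitely
generated closed algebra.
\end{lemma}

\begin{proof}
Choose mixed tensor powers $X_1=k,X_2,\dots,X_s$ in which all these
summands occur. Let $\cA$ be generated by the invariants in the $X_i$,
and by the module maps in either direction between $X_i\otimes V$ or
$X_i\otimes V^*$ and $X_j$. Then $\cA$ is finitely generated. The
identity maps of $X_i\otimes V$ and $X_i\otimes V^*$ are sums of maps
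factoring through the $X_j$. By induction on $a+b$, the identity of
$V^{a,b}$ is therefore a sum $\sum_l\alpha_l\beta_l$ with
$\alpha_l,\beta_l\in\cA$, where each $\beta_l$ maps to some $X_j$. If
$f\in V^{a,b}$ is invariant then $\beta_l(f)\in\cA$, and hence
$f=\sum_l\alpha_l(\beta_l(f))\in\cA$.
\end{proof}

\section{A family of invariant tensors}\label{sec:family}\noindent
In this section and the next two we assume that $n\ge3$. We first
construct the invariants that will turn out to be missing from every
finitely generated closed algebra.

Let $\gamma=(\gamma_1,\dots,\gamma_{n-1})\in k^{n-1}$ act on $V$ by
\[ \gamma t_0=t_0,\qquad \gamma t_i=t_i+\gamma_it_0\quad(i\ge1). \]
This identifies $N=\F_q^{n-1}$ with a subgroup of $G$. Let
$E\cong\F_q^2$ be the subgroup of $N$ on which $\gamma_i=0$ for all
$i\ge3$. We regard $GL(n-1,q)$ as the subgroup of $G$ fixing $t_0$ and
preserving $\langle t_1,\dots,t_{n-1}\rangle$.

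Let $\ell=\sum_{i\ge1}a_it_i$ be nonzero, with $a_i\in k$, and put
$\ell^F=\sum a_i^qt_i$. We view $\ell$ both as a vector in $V$ and as
a linear function on $k^{n-1}$. Let
\[ Q_\ell=\langle1,\ell,\dots,\ell^{q-1}\rangle
\subset k[t_1,\dots,t_{n-1}], \]
with $\gamma$ acting by the translation
$\ell\mapsto\ell+\ell(\gamma)$. The coefficient $\tp(\phi)$ of
$\ell^{q-1}$ in $\phi\in Q_\ell$ is an invariant linear functional.
Define endomorphisms $\nu$ and $\sigma$ of $Q_\ell$ by
\[ \nu(\phi)=\tp(\phi)\cdot1,\qquad
\sigma(\phi)=\ell\phi-\tp(\phi)\ell^q. \]
Note that $\nu(1)=0$, so that $\nu^2=0$. Writing $I$ for the identity
of $Q_\ell$, put
\begin{equation}\label{eq:mu}
\mu_\ell=\ell\otimes I-\ell^F\otimes\nu-t_0\otimes\sigma
\ \in V\otimes\End(Q_\ell).
\end{equation}

\begin{lemma}\label{le:mu}
The element $\mu_\ell$ is $N$-invariant.
\end{lemma}

\begin{proof}
As a map from $Q_\ell$ to $V\otimes k[\ell]$, it is given by
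\[ \phi\mapsto(\ell\otimes1-t_0\otimes\ell)\,\phi
-\tp(\phi)\,(\ell^F\otimes1-t_0\otimes\ell^q). \]
Both expressions in parentheses are $N$-invariant. For the second,
this holds because $\ell(\gamma)^q=\ell^F(\gamma)$ for $\gamma\in N$.
\end{proof}

For modules $W_1$ and $W_2$, we multiply elements of
$W_1\otimes\End(Q_\ell)$ and $W_2\otimes\End(Q_\ell)$ by the
equivariant rule
\begin{equation}\label{eq:prod}
(w_1\otimes\Phi_1)(w_2\otimes\Phi_2)=w_1\otimes w_2\otimes\Phi_1\Phi_2.
\end{equation}
Applying the invariant functional $\Phi\mapsto\tp(\Phi(1))$ to
$\mu_\ell^a$ gives an $N$-invariant tensor $f_a\in V^{\otimes a}$. For
instance, when $q=2$,
\[ f_3=t_0\otimes\ell\otimes\ell+\ell\otimes t_0\otimes\ell+
\ell\otimes\ell\otimes t_0+t_0\otimes\ell^F\otimes t_0. \]
Throughout we write
\[ z=t_0^{\otimes(q-1)}. \]

\begin{lemma}\label{le:omega}
Suppose that $a\ge q-1$ and $a\equiv b\pmod{q-1}$. There is a
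$G$-invariant $\Omega_{a,b}=\Omega'+\Omega''$ in $V^{a,b}$ such that
$\Omega''\in\Tr_1^E(V^{a,b})$, and the image of $\Omega'$ in
$V^{\otimes(q-1)}\otimes(V/kt_0)^{\otimes(a-q+1)}\otimes
(V^*)^{\otimes b}$ is
\[ z\otimes\sum_{h\in GL(n-1,q)}(h\ell)^{\otimes(a-q+1)}\otimes
(hx_{n-1})^{\otimes b}. \]
\end{lemma}

\begin{proof}
Modulo $t_0$, the map $\mu_\ell$ sends $1$ to $\ell\otimes1$. The only
term of $\mu_\ell^{q-1}(1)$ involving $\ell^{q-1}\in Q_\ell$ comes
from using $\sigma$ in every factor. Since $(-1)^{q-1}=1$ in $k$, the
image of $f_a$ in $V^{\otimes(q-1)}\otimes(V/kt_0)^{\otimes(a-q+1)}$
is $z\otimes\ell^{\otimes(a-q+1)}$.

The tensor $f_a\otimes x_{n-1}^{\otimes b}$ is fixed by $ZN$. Let
$\Omega_{a,b}$ be its transfer to $G$. The stabilizer of $kt_0$ in $G$
is $ZN\rtimes GL(n-1,q)$, and we take $\Omega'$ to be the sum over the
cosets in this stabilizer. If $1\ne\gamma\in E$ fixes a coset $gZN$,
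then $\gamma\in gNg^{-1}$, since $\gamma$ is unipotent. The image of
$\gamma-1$ is then both $kt_0$ and $kgt_0$. So $E$ permutes the
remaining cosets freely, and their contribution lies in the image of
$\Tr_1^E$.
\end{proof}

The element $\mu_\ell$ has a second use. For a $kE$-module $W$, let
$W^\circ$ be the same space with $(\gamma_1,\gamma_2)$ acting as
$(0,\gamma_2)$.

\begin{lemma}\label{le:split}
Let $\ell=t_1+st_2$ with $s\in k$, and let $W=V^{a,b}$. Then
$W\otimes Q_\ell\cong W^\circ\otimes Q_\ell$ as $kE$-modules.
\end{lemma}

\begin{proof}
Contracting $\mu_\ell$ with $x_1$ gives the invertible map $I-\nu$.
Hence the sequence $0\to\ker x_1\to V\to k\to0$ and its dual both
split after tensoring with $Q_\ell$. Since
$V^\circ\cong\ker x_1\oplus k$, this proves the lemma for $V$ and
$V^*$. In general, treat one tensor factor at a time.
\end{proof}

\section{The level of an invariant tensor}\label{sec:level}\noindent
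We now attach to each $E$-invariant tensor a bound which is preserved
by all the operations of a closed algebra. In this section $\Tr$ means
$\Tr_1^E$, and $J$ is the augmentation ideal of $kE$.

Let $\PP^1$ be the projective line of all
$k\ell\subset\langle t_1,t_2\rangle$. The spaces $Q_\ell$ are the
fibres of the vector bundle
\[ \cQ=\cO\oplus\cO(-1)\oplus\dots\oplus\cO(1-q)
\subset k[t_1,t_2]\otimes\cO. \]
For a mixed tensor power $W$ put
\[ \cF=\cF(W)=W\otimes\mathcal{E}nd(\cQ). \]
A tensor $f\in W$ gives a global section $\tilde f=f\otimes I$, and
sections are multiplied by \eqref{eq:prod}.

We grade $\cF$ by \emph{weight}, as follows. The vector $t_0$ has
weight $-2$, the vectors $t_1$ and $t_2$ have weight $1$, and the
remaining $t_i$ have weight $0$. The weight of $x_i$ is the negative
of that of $t_i$. The summand $\cO(-i)$ of $\cQ$ has weight $3i$.
Weights add under products, and are preserved by place permutation and
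contraction. We write $\cF_w$ for the part of weight $w$, and
$\cF_{\le w}$ for the sum of the parts of weight at most $w$.

An element $\gamma\in k^2$ acts on $\cF$ as
\[ \sum_{i,j\ge0}\gamma_1^i\gamma_2^j\,D_1^{(i)}D_2^{(j)}, \]
where $D_1^{(i)}D_2^{(j)}$ is $\cO$-linear and lowers weight by
$3(i+j)$. The operators with $i,j<q$ give the action of the algebra of
distributions of the Frobenius kernel $\gamma_1^q=\gamma_2^q=0$. Let
$\cK\subseteq\cF$ be the common kernel of those with $i,j<q$ and
$(i,j)\ne(0,0)$. Let $\cB_0\subseteq\cK$ be the image of
$D_1^{(q-1)}D_2^{(q-1)}$, and let $\cB$ be the image of
$\Tr\colon\cF\to\cF$. Write $\gr\cB$ for the sum over $w$ of the
images of the projections $\cB\cap\cF_{\le w}\to\cF_w$.

The functions $\gamma_1^i\gamma_2^j$ with $i,j<q$ are linearly
independent on $E$. If we rewrite $\gamma u$ in terms of them, using
$\gamma_i^q=\gamma_i$, then the coefficient of $\gamma_1^i\gamma_2^j$
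is $D_1^{(i)}D_2^{(j)}u$ plus terms in which the weight is lowered
further. Consequently
\begin{equation}\label{eq:lead}
u\in\cF_{\le w}\text{ is $E$-invariant}\ \Longrightarrow\
\text{its component in $\cF_w$ lies in $\cK$}.
\end{equation}
Also, $\sum_{\lambda\in\F_q}\lambda^i$ is $0$ for $i<q-1$ and is $-1$
for $i=q-1$. So $\Tr$ is $D_1^{(q-1)}D_2^{(q-1)}$ plus operators that
lower weight further, and $\cB_0\subseteq\gr\cB$.

\begin{lemma}\label{le:key}
\textup{(i)} The sheaf $\cK/\cB_0$ has no nonzero global section of
positive weight.

\textup{(ii)} We have $\gr\cB=\cB_0$.
\end{lemma}

\begin{proof}
The group $GL(\langle t_1,t_2\rangle)$ acts transitively on $\PP^1$.
It acts compatibly on $\cF$, preserving weight, and it normalizes the
Frobenius kernel. So $\cK$ and $\cB_0$ are equivariant graded
subbundles. We study their fibres $K$ and $B_0$ at $\ell=t_1$. Write
$Q=Q_{t_1}$.

The fibre of $\cF$ at this point has a finer grading by triples
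$(d_0,d_1,d_2)$. Here $t_0,t_1,t_2$ have the three unit vectors as
multidegrees, the other $t_i$ have multidegree zero, and $t_1^i\in Q$
has multidegree $(-i,i,0)$. The weight is $d_1+d_2-2d_0$.

As a module for $GL(\langle t_0,t_2\rangle)$, the space $W$ is a sum
of mixed tensor powers of the natural module, on each of which $d_1$
is constant. Lemma \ref{le:tilt} gives a multigraded decomposition
$W=W'\oplus W''$. Let $\cD$ be the local Hopf algebra with basis
$D_2^{(j)}$, $0\le j<q$. The module
$S^{q-1}\langle t_0,t_2\rangle\cong Q_{t_2}$ is free over $\cD$, and
hence so is $W''$. Also $D_2^{(j)}W'=0$ for $j\ge q-1$. Thus the
$\cD$-invariants of $W$ are
\[ W^{\cD}=(W')^{\cD}\oplus D_2^{(q-1)}W,\qquad
\dim D_2^{(q-1)}W=(\dim W'')/q. \]
The space $(W')^{\cD}$ is killed by $D_2^{(j)}$ for every $j>0$. So it
is spanned by highest weight vectors for
$GL(\langle t_0,t_2\rangle)$, and its multidegrees satisfy
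$d_0\ge d_2$.

Write the fibre of $\cF$ as $M\otimes Q$, where $M=W\otimes Q^*$. Let
$\epsilon\colon M\otimes Q\to M$ take the constant term in $Q$. This
map preserves multidegrees and commutes with $\cD$, which acts
trivially on $Q$. Moreover
\[ \epsilon D_1^{(j)}\Bigl(\sum_{i\ge j}m_i\otimes t_1^i\Bigr)=m_j. \]
Hence $\epsilon$ is injective on $K$, and $\epsilon D_1^{(q-1)}$ is
surjective. We have $\epsilon(K)\subseteq W^{\cD}\otimes Q^*$ and
$\epsilon(B_0)=D_2^{(q-1)}W\otimes Q^*$. Therefore
\begin{equation}\label{eq:fibre}
\dim B_0=\dim W'',\qquad K/B_0\hookrightarrow(W')^{\cD}\otimes Q^*.
\end{equation}

(i) The multidegrees of $Q^*$ are $(i,-i,0)$ with $i\ge0$. So every
multidegree of $K/B_0$ satisfies $d_0\ge d_2$. If the weight is
positive, then $d_1+d_2>2d_0\ge2d_2$, and so $d_1>d_2$. An equivariant
bundle on $\PP^1$ is filtered by equivariant line bundles, one for
each character of the diagonal torus in the fibre. The character
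$(d_1,d_2)$ corresponds to $\cO(d_2-d_1)$, since the fibre of
$\cO(-1)$ is $kt_1$. Thus the part of $\cK/\cB_0$ of positive weight
is filtered by line bundles of negative degree.

(ii) The sheaves $\cB$ and $\gr\cB$ have the same rank, and
$\gr\cB/\cB_0$ lies in the vector bundle $\cF/\cB_0$. It is therefore
enough to show that $\cB$ has rank $\dim W''$. We compute the rank of
$\Tr$ on the fibre at any point $\ell=t_1+st_2$. By Lemma
\ref{le:split}, this fibre is isomorphic to
\[ \bigl(W'\otimes\End(Q_\ell)\bigr)\oplus
\bigl(W''\otimes\End(Q_\ell)\bigr), \]
with $E$ acting on $W'$ and $W''$ through $\gamma_2$.

Multiplication identifies $Q_{t_2}\otimes Q_\ell$ with the regular
module of all functions on $E$. So the second summand is a free
$kE$-module, of dimension $q^2\dim W''$. On it $\Tr$ has rank
$\dim W''$.

On the first summand, the matrix entries of $\gamma$ are combinations
of the functions $\gamma_2^i(\gamma_1+s\gamma_2)^j$ with $i\le q-2$
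and $j\le2q-2$. The polynomial $\sum_{\gamma_1\in\F_q}(\gamma_1+y)^j$
in $y$ has degree at most $q-1$ and is constant on $\F_q$, so it is
constant. Since $\sum_{\gamma_2\in\F_q}\gamma_2^i=0$, the map $\Tr$
vanishes on this summand.
\end{proof}

Let $U_1$ and $U_2$ be the standard affine charts of $\PP^1$, and put
$U_{12}=U_1\cap U_2$.

\begin{defn}
An $E$-invariant $f\in W$ has \emph{level at most $c$} if there are
sections $u_i\in\cF(W)(U_i)$, for $i=1,2$, such that
\begin{enumerate}
\item[(a)] $\tilde f-\Tr u_i\in\cF_{\le0}(U_i)$ for $i=1,2$;
\item[(b)] $u_1-u_2\in\cF_{\le c}(U_{12})+J\cF(U_{12})$.
\end{enumerate}
We write $\cL_c$ for the family of these invariants. We call $f$
\emph{null} if the $u_i$ can be chosen with $\tilde f=\Tr u_i$ and
$u_1-u_2\in J\cF(U_{12})$.
\end{defn}

The null tensors in $W$ form a subspace. It contains $\Tr W$, since
for $f=\Tr w$ we may take $u_1=u_2=\tilde w$.

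\begin{prop}\label{pr:level}
\textup{(i)} An $E$-invariant tensor of degree at most $d$ has level
at most $3d+3(q-1)$.

\textup{(ii)} For every $c$, the family $\cL_c$ is a closed algebra.
\end{prop}

\begin{proof}
(i) Suppose that $\tilde f$ is a section of the subsheaf
$\cF_{\le w}+\cB$ for some $w>0$. This certainly holds for large $w$.
By Lemma \ref{le:key}(ii),
\[ (\cF_{\le w}+\cB)/(\cF_{\le w-1}+\cB)\cong(\cF/\cB_0)_w. \]
Locally, $\tilde f$ differs from a section of $\cF_{\le w}$ by a
transfer, so that section is $E$-invariant. By \eqref{eq:lead}, the
image of $\tilde f$ is a global section of $(\cK/\cB_0)_w$. It is zero
by Lemma \ref{le:key}(i). Descending on $w$, we find that $\tilde f$
is a section of $\cF_{\le0}+\cB$. As $U_i$ is affine, there are $u_i$
satisfying (a). Condition (b) is automatic, because the largest weight
in $\cF(V^{a,b})$ is $a+2b+3(q-1)$.

(ii) For $1$ and $\mathrm{id}_V$ take $u_i=0$. Conditions (a) and (b)
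are preserved by linear combinations and by $E$-maps that preserve
weight. This covers place permutations and contractions.

It remains to treat products. Let $f,g\in\cL_c$, and on $U_i$ write
\[ \tilde f=f^{(i)}+\Tr u_i,\qquad \tilde g=g^{(i)}+\Tr v_i \]
as in the definition. The sections $f^{(i)}$ and $g^{(i)}$ are
$E$-invariant and have weight at most $0$. Hence
\[ \tilde f\tilde g=f^{(i)}g^{(i)}+\Tr w_i,\qquad
w_i=u_i\tilde g+f^{(i)}v_i, \]
which gives (a) for $f\otimes g$. Put $h=u_1-u_2$, so that
$f^{(2)}-f^{(1)}=\Tr h$. Then
\[ w_1-w_2=h\,g^{(1)}+f^{(2)}(v_1-v_2)+
\bigl(h\,(\Tr v_1)-(\Tr h)\,v_1\bigr). \]
Multiplication by an invariant section of weight at most $0$ respects
$\cF_{\le c}+J\cF$, which accounts for the first two terms. The last
term is $\sum_{\gamma\in E}(\gamma-1)\bigl((\gamma^{-1}h)v_1\bigr)$,
and lies in $J\cF(U_{12})$. So (b) holds with the same $c$.
\end{proof}

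To use the proposition we need some tensors that are not null.

\begin{lemma}\label{le:nonnull}
The tensor $z$ is not null. If $q>2$ and
$0\ne\eta\in\langle x_1,x_2\rangle$, then $z\otimes\eta$ is not null.
\end{lemma}

\begin{proof}
Let $\cF=\cF(V^{\otimes(q-1)})$. For $v\in V$, let
$\hat v\in k[t_1,t_2]$ be obtained by setting $t_0=1$, and $t_i=0$ for
$i\ge3$. Define an $E$-map $\psi\colon\cF\to k[t_1,t_2]\otimes\cO$ by
\[ \psi(v_1\otimes\dots\otimes v_{q-1}\otimes\Phi)=
\hat v_1\cdots\hat v_{q-1}\,\Phi(1). \]
Its values have degree at most $2q-2$. Their part of degree $2q-2$
factors through the map
\[ \Xi\colon\cF\to
\langle t_1,t_2\rangle^{\otimes(q-1)}\otimes\cO(1-q) \]
which takes the linear part of each $\hat v_i$ and the component of
$\Phi(1)$ in $\cO(1-q)$. The map $\Xi$ kills $J\cF$.

Let $\delta<q-1$. Suppose that $u_i$ is a section of
$\cF\otimes\cO(\delta)$ over $U_i$, for $i=1,2$, and that $u_1$ and
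$u_2$ agree modulo $J$ on $U_{12}$. Then the $\Xi(u_i)$ glue to a
global section of a sum of copies of $\cO(\delta+1-q)$, and so they
vanish. Thus $\psi(u_i)$ has degree less than $2q-2$. As $\Tr$ lowers
the degree of a polynomial by at least $2q-2$, we conclude that
\begin{equation}\label{eq:vanish}
\psi(\Tr u_i)=0.
\end{equation}
Since $\psi(\tilde z)=1$, the case $\delta=0$ shows that $z$ is not
null.

Now let $q>2$. Replacing $\ell$ by $\lambda\ell$ multiplies $\sigma$,
$\nu$ and $\ell^F$ by $\lambda$, $\lambda^{1-q}$ and $\lambda^q$,
respectively. So $\mu_{\lambda\ell}=\lambda\mu_\ell$, and
\eqref{eq:mu} defines an $E$-invariant global section $\mu$ of
$\cF(V)\otimes\cO(1)$. Multiply by $\mu$, and contract the new factor
$V$ with $V^*$. This gives an $E$-map
\[ \cF(V^{\otimes(q-1)}\otimes V^*)\to\cF\otimes\cO(1), \]
which sends $z\otimes\eta\otimes I$ to
$z\otimes(\eta(\ell)I-\eta(\ell^F)\nu)$. The image of the latter under
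$\psi$ is the nonzero section $\eta(\ell)$ of $\cO(1)$. If
$z\otimes\eta$ were null, this would contradict \eqref{eq:vanish} with
$\delta=1$.
\end{proof}

\section{Failure of finite generation}\label{sec:main}\noindent
Let $\cA_d$ be the closed algebra generated by all $E$-invariant
tensors of degree at most $d$, together with the $E$-orbit sums of all
pure tensors $v_1\otimes\dots\otimes v_a\otimes\xi_1\otimes\dots
\otimes\xi_b$, of every degree. It contains the $G$-invariants of
degree at most $d$ and all $G$-orbit sums of pure tensors.

For each of the $q+1$ one dimensional $\F_q$-subspaces
$L=\F_q\gamma$ of $E$, put $\xi_L=\gamma_1x_1+\gamma_2x_2$. Let
\[ \theta=\bigotimes_L\xi_L^{\otimes(q-1)}. \]
Since $\gamma x_0=x_0-\xi_L$, we have
$\Tr_1^L(x_0^{\otimes(q-1)})=-\xi_L^{\otimes(q-1)}$. Every factor of
$\theta$ is $E$-invariant, so $\theta$ lies in the image of $\Tr_1^L$
for every $L$.

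\begin{lemma}\label{le:null}
Let $W$ be a mixed tensor power, and let $W_0$ be $V^{q-1,0}$ or
$V^{q-1,1}$. Let $\varphi\colon W\to W_0$ be the contraction of some
of the factors with $\theta$, followed by an $E$-map. If $\varphi$
lowers weight by at least $3d+8q$, then $\varphi(f)$ is null for every
$f\in\cA_d\cap W$.
\end{lemma}

\begin{proof}
Put $c=3d+3(q-1)$, and let $\cT$ be the family spanned by the images
of the maps $\Tr_L^E$. It is stable under $E$-maps and under tensoring
with $E$-invariants. So $\cL_c+\cT$ is a closed algebra, by
Proposition \ref{pr:level}.

An element of $E$ fixing a nonzero pure tensor fixes each of its
factors, being unipotent. Hence the stabilizer of the tensor is an
$\F_q$-subspace of $E$. If this subspace is proper, the orbit sum lies
in $\cT$. Otherwise the factors lie in $V^E$ and $(V^*)^E$, where all
weights are at most $0$. The tensor then lies in $\cL_c$, with
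$u_i=0$. Together with Proposition \ref{pr:level}(i), this shows that
$\cA_d\subseteq\cL_c+\cT$.

Suppose that $f\in\cL_c$, with sections $u_1,u_2$ as in the
definition. Every weight of $\cF(W_0)$ is at least $-5q+4$, which
exceeds $c-(3d+8q)$. So $\varphi$ kills $\cF(W)_{\le c}$, and the
sections $\varphi(u_i)$ show that $\varphi(f)$ is null.

Suppose that $f=\Tr_L^E(w)$. Since $\theta$ lies in the image of
$\Tr_1^L$, we can write $\varphi=\Tr_1^L(\varphi')$ for a linear map
$\varphi'$. Then $\varphi(f)=\Tr_1^E(\varphi'(w))$, which is null.
\end{proof}

\begin{theorem}\label{th:main}
Let $n\ge3$. There is a constant $r_0=r_0(n,q)$ such that the
following hold whenever $d\ge1$ and $r\ge3d+r_0$.
\begin{enumerate}
\item[(i)] If $q-1$ divides $r$, then $(V^{\otimes r})^G$ is not
contained in $\cA_d$.
\item[(ii)] If $(n,q)\ne(3,2)$, then $\End_G(V^{\otimes r})$ is not
contained in $\cA_d$.
\end{enumerate}
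\end{theorem}

\begin{proof}
Choose $\ell\in\langle t_1,\dots,t_{n-1}\rangle$ such that
$\xi_L(\ell)\ne0$ for every $L$, and $\ell$ is not an eigenvector of
any nonscalar $h\in GL(n-1,q)$. This excludes only finitely many
proper subspaces. For each such $h$, choose $\xi_h\in V^*$ vanishing
on $t_0$ and $h\ell$ but not on $\ell$. Let $e$ be the degree of
$\theta\otimes\bigotimes_h\xi_h$, and put $r_0=e+11q$. For $m\ge e$
let
\[ \tau_m=\theta\otimes\bigotimes_h\xi_h\otimes x_1^{\otimes(m-e)}. \]
Every factor of $\tau_m$ vanishes on $t_0$, so it is $E$-invariant and
has no component of positive weight. Contraction with $\tau_m$
therefore lowers weight by at least $m-e$. The value
$\tau_m((h\ell)^{\otimes m})$ is nonzero exactly when $h$ is scalar.
In each case below we have $m\ge r-3q$, and so $m-e\ge3d+8q$.

(i) Let $m=r-q+1$, and let $\varphi$ contract the last $m$ factors of
$V^{\otimes r}$ with $\tau_m$. Apply $\varphi$ to the invariant
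$\Omega_{r,0}$ of Lemma \ref{le:omega}. Only the $q-1$ scalar matrices
$h$ contribute to the sum in that lemma, and they contribute equally
because $q-1$ divides $m$. Hence
\[ \varphi(\Omega_{r,0})\equiv-\tau_m(\ell^{\otimes m})\,z \]
modulo the image of $\Tr_1^E$. By Lemma \ref{le:nonnull} this is not
null. By Lemma \ref{le:null}, $\Omega_{r,0}\notin\cA_d$.

(ii) Suppose first that $n\ge4$, and again let $m=r-q+1$. The vector
$t_{n-1}$ is $E$-invariant of weight $0$. In $V^{r,r}$, contract the
last $m$ factors $V$ with $\tau_m$, and contract every factor $V^*$
with $t_{n-1}$. A scalar $h=\lambda$ now contributes with the factor
$\lambda^{m-r}=1$. So $\Omega_{r,r}$ is sent to
$-\tau_m(\ell^{\otimes m})z$ plus a transfer. As before,
$\Omega_{r,r}\notin\cA_d$.

Now suppose that $n=3$ and $q>2$. Let $j$ be the largest multiple of
$q-1$ with $2j\le r$, and let $m=2j-q+1$. Define
$\omega\colon V\to V^*\otimes V^*$ by $\omega(v)=\det(v,\cdot,\cdot)$.
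Since $\det^j$ is trivial on $G$, the map $\omega^{\otimes j}$ is
$G$-equivariant. Applying it to the last $j$ factors of
$\Omega_{3j,0}$ gives an element $\Theta\in C_{2j}$.

The tensor $\beta=t_2\otimes t_0-t_0\otimes t_2$ is $E$-invariant of
weight $-1$. Let $\kappa\colon(V^*)^{\otimes2j}\to V^*$ contract the
first $2j-1$ factors with $t_0\otimes\beta^{\otimes(j-1)}$. This is an
$E$-map which lowers weight. Write $v^\perp=\det(v,t_0,\cdot)$. Then
$v^\perp(t_0)=0$ and $v^\perp(t_2)=-x_1(v)$, so induction on $j$ gives
\[ \kappa\,\omega^{\otimes j}(v_1\otimes\dots\otimes v_j)=
(-1)^{j-1}x_1(v_1)\cdots x_1(v_{j-1})\,v_j^\perp. \]
This depends only on the $v_i$ modulo $t_0$. Put
$\varphi=1\otimes\tau_m\otimes\kappa\colon V^{2j,2j}\to V^{q-1,1}$.
Since $q-1$ divides $m+j$, Lemma \ref{le:omega} gives
\[ \varphi(\Theta)\equiv\pm\,\tau_m(\ell^{\otimes m})\,
x_1(\ell)^{j-1}\,z\otimes\ell^\perp \]
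modulo the image of $\Tr_1^E$. Here $x_1(\ell)\ne0$ by the choice of
$\ell$, and $0\ne\ell^\perp\in\langle x_1,x_2\rangle$. Lemmas
\ref{le:nonnull} and \ref{le:null} show that $\Theta\notin\cA_d$.
Finally, $\Theta$ can be recovered from
$\Theta\otimes\mathrm{id}_V^{\otimes(r-2j)}\in C_r$ by contracting
each $\mathrm{id}_V$ in turn with one factor of $\Theta$. So this
element of $C_r$ is not in $\cA_d$ either.
\end{proof}

\begin{cor}\label{cor:main}
Let $n\ge1$, let $q$ be any prime power, and let $G=GL(n,q)$.
\begin{enumerate}
\item[(i)] The invariant tensors of $G$ form a finitely generated
closed algebra if and only if $n\le2$.
\item[(ii)] Let $d(r)$ be the least $d\ge1$ with $C_{r,d}=C_r$. If
$n\le2$ or $(n,q)=(3,2)$, then $d(r)\le(n^2-1)(q-1)+2$ for all $r$.
In every other case $(r-r_0)/3<d(r)\le r$ for all $r$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (ii) combines Theorems \ref{th:pos} and \ref{th:main}, since
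$C_{r,d}\subseteq\cA_d$. Part (i) for $n\ge3$ follows from Theorem
\ref{th:main}(i). For $n\le2$ we apply Lemma \ref{le:alg}, whose
hypothesis is clear for $n=1$. For $n=2$, an indecomposable summand of
$V^{a,b}$ is projective, or is a summand of some $T(i,j)$ with
$i-j\le q-2$. These modules have only finitely many restrictions to
$G$, because $\det^{q-1}$ is trivial on $G$.
\end{proof}

\begin{rks}
(a) The algebra $\cA_d$ was defined using $E$-invariants. So for
$n\ge3$ the invariant tensors of $H$ fail to be finitely generated for
every group $H$ with $E\le H\le G$. This includes $SL(n,q)$, the
parabolic subgroups and the unitriangular group.

(b) It does not help to admit exterior powers as further objects, as
one does in web categories. Put $U=\langle t_0,t_1,t_2\rangle$. As an
$E$-module, $\Lambda^iV$ is a sum of copies of $k$, $U$ and $U^*$,
which are summands of $k$, $V$ and $V^*$. Any finite set of $G$-maps
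between tensor products of exterior powers and their duals can
therefore be written as matrices with entries in a single $\cA_d$.
Hence for $n\ge3$ the linear monoidal category of all such maps is not
finitely generated.

(c) We do not claim that the tensors $\Omega_{a,b}$ complete a
generating set. For $n\ge3$ the problem of finding an explicit
infinite generating set remains open.
\end{rks}

\section{Other finite groups}\noindent
It is natural to ask for which finite groups Schrijver's theorem
survives in characteristic $p$. When the module may be chosen freely,
the question reduces to the failure of finite generation in Tate
cohomology, a phenomenon studied in \cite{CCM}.

\begin{theorem}
Let $H$ be a finite group. The invariant tensors of every finite
dimensional $kH$-module are finitely generated if and only if the
Sylow $p$-subgroups of $H$ are cyclic.
\end{theorem}

\begin{proof}
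If they are cyclic, then $kH$ has finite representation type, and
Lemma \ref{le:alg} applies. Otherwise, either $H$ has $p$-rank at
least two, or $p=2$ and its Sylow subgroups are generalized
quaternion. In the second case the Brauer--Suzuki theorem \cite{BSu}
gives a quotient of $H$ with dihedral Sylow subgroups of order at
least four. So we may assume that $H$ has $p$-rank at least two.

Take $V=\Omega k$, the kernel of the projective cover of $k$. In the
stable module category $V^{a,b}\cong\Omega^{a-b}k$. Fixing such
isomorphisms gives surjections
$(V^{a,b})^H\to\widehat H^{b-a}(H,k)$. The stable endomorphisms of
$\Omega^ik$ are scalars. Hence place permutations and contractions
multiply the class of a tensor by a scalar, and tensor product
corresponds to cup product up to a scalar. If the invariant tensors
were finitely generated, the graded commutative algebra
$R=\widehat H^*(H,k)$ would be finitely generated, and so Noetherian.

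By Tate duality, multiplication $R^i\times R^{-1-i}\to R^{-1}\cong k$
is a perfect pairing. Taking orthogonal complements is therefore an
order reversing bijection on homogeneous ideals, so these satisfy the
descending chain condition. As $p$ divides $|H|$, there is a
nonnilpotent homogeneous class $\zeta$ of positive degree. Then
$\zeta^i=\zeta^{i+1}\zeta'$ for some $i$ and some homogeneous
$\zeta'$. Since $\zeta\zeta'\in R^0=k$, we get $\zeta\zeta'=1$. Thus
$H$ has periodic cohomology at $p$. This forces its $p$-rank to be one
\cite[XII.11]{CE}, a contradiction.
\end{proof}

We do not know whether the converse of Lemma \ref{le:alg} holds for
each individual module.

\section{An example}\noindent
We return to $G=GL(2,q)$. By Theorem \ref{th:pos}, the centralizer is
generated in all degrees by permutations and operators on $3q-1$
factors. Its dimension can also be given exactly. For $q=p$ this
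replaces the lower bound used in the last section of \cite{BD}.

\begin{theorem}
For $n=2$ and all $q$ and $r$, the dimension of
$\End_G(V^{\otimes r})$ is
\[ \sum_{j\in\Z}\left[\frac12\binom{2r}{r+j(q-1)}+
\frac12\binom{2r}{r+j(q+1)}-\binom{2r}{r+1+jq}\right]. \]
\end{theorem}

\begin{proof}
Write $\End(V^{\otimes r})=X'\oplus X''$ as in Lemma \ref{le:tilt}.
The characters $\chi'$ and $\chi''$ of the summands are symmetric
Laurent polynomials in the ratio $s$ of the two eigenvalues, and
$\chi'+\chi''=(s+2+s^{-1})^r$. Let $\av_i$ denote the average over the
complex $i$th roots of unity, and put
\[ \Lambda(\chi)=\tfrac12\av_{q-1}(\chi)+\tfrac12\av_{q+1}(\chi)
-\av_q(s\chi). \]
The stated sum is $\Lambda(\chi'+\chi'')$.

The exponents in $\chi'$ have absolute value at most $(q-2)/2$. So
$\Lambda(\chi')$ is the constant term of $\chi'$ minus the coefficient
of $s$. Since $X'$ has a good filtration, this is the dimension of its
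$GL(2,k)$-invariants. These coincide with its $G$-invariants, as we
saw in proving Theorem \ref{th:pos}.

The module $X''$ is projective for $PGL(2,q)$. So $\dim(X'')^G$ is the
sum of its Brauer character over the $p$-regular elements, divided by
$q(q^2-1)$. Every nonidentity $p$-regular element lies in exactly one
of the $q(q+1)/2$ split tori, of order $q-1$, or the $q(q-1)/2$
nonsplit tori, of order $q+1$. This gives
\[ \dim(X'')^G=\tfrac12\av_{q-1}(\chi'')+\tfrac12\av_{q+1}(\chi'')
-\chi''(1)/q. \]
As in the proof of Lemma \ref{le:key}, $X''$ is a free graded module
over $\cD$. Hence $\chi''$ is divisible by $1+s+\dots+s^{q-1}$. It
follows that $\av_q(s\chi'')=\chi''(1)/q$, and so
$\dim(X'')^G=\Lambda(\chi'')$.
\end{proof}

For $q=r=2$ the formula gives $8+3-8=3$, in agreement with the example
in Section 2 of \cite{BD}.

\end{document}
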